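\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\hh}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\title{Sharp error estimates for a pointwise divergence-free finite element scheme for the 3D Navier--Stokes equations with no-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze Hanot's vorticity-velocity-pressure scheme for the incompressible Navier--Stokes equations with the no-slip boundary condition. On every Lipschitz polyhedron and for every degree $r\ge1$, the $L^2$ error on a smooth velocity is $O(h^r+k)$ for the fully discrete nonlinear scheme. No relation between the mesh size $h$ and the time step $k$ is needed, and the constants do not depend on the pressure. The vorticity and the pressure converge with order $r-\frac12$ in space. We prove that this loss does occur on quasi-uniform meshes. For $r\ge2$ it is removed by a grading toward the boundary which keeps $O(h^{-3})$ unknowns. We also prove stability of the linearized problem without any regularity assumption, and convergence of the energy stable variant to a Leray--Hopf solution.
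\end{abstract}

\noindent\textbf{Key words.} Finite element, exterior calculus, incompressible Navier--Stokes, no-slip condition, pressure robustness, discrete Gaffney inequality.

\smallskip
\noindent\textbf{AMS subject classifications.} 35Q30, 65M15, 65N30, 76D07, 76M10.

\section{Introduction}
Discretizing the velocity of an incompressible fluid with face elements, and its vorticity with edge elements, yields an exactly divergence-free and pressure-robust method of any order. The analysis is well understood when the boundary conditions are those of a de Rham complex. The no-slip condition is not of this kind, since it constrains the velocity in all directions and leaves the vorticity free.

Let $\Omega\subset\R^3$ be a bounded Lipschitz polyhedron. We consider
\begin{equation}\label{NS}
\partial_tu+\omega\times u+\nu\curl\omega+\nabla p=f,\qquad \omega=\curl u,\qquad \dv u=0\quad\text{in }\Omega\times(0,T),
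\end{equation}
with $u=0$ on $\partial\Omega$, where $p$ is the Bernoulli pressure. Let $V^1_h\times V^2_h\times V^3_h$ be the spaces of degree $r$ defined in Section~\ref{sec:setting}, and let $\theta\in[0,1]$. With $t_n=nk$ and $\bar\partial u^n=(u^n-u^{n-1})/k$, the scheme of Hanot \cite{Hanot} seeks $(\omega_h^n,u_h^n,p_h^n)$ such that, for all $(\tau,v,q)\in V^1_h\times V^2_h\times V^3_h$,
\begin{equation}\label{scheme}
\begin{aligned}
\ip{\omega_h^n}{\tau}-\ip{u_h^n}{\curl\tau}&=0,\\
\ip{\bar\partial u_h^n+\nu\curl\omega_h^n+\theta\,\omega_h^n\times u_h^{n-1}+(1-\theta)\,\omega_h^{n-1}\times u_h^n}{v}-\ip{p_h^n}{\dv v}&=\ip{f^n}{v},\\
\ip{\dv u_h^n}{q}&=0.
\end{aligned}
\end{equation}
Each step is a Stokes problem with lower order terms $l_3\omega+l_5u$. Following Arnold and Li \cite{AL}, the main theorem of \cite{Hanot} gives stability and quasi-optimality for this linearized problem. It assumes a boundary condition which gives a complex, and a regularity property which is verified there on smooth domains. It covers neither the no-slip condition, used in the simulations of \cite{Hanot}, nor the nonlinear evolution.

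For linear problems with the no-slip condition, a loss of half an order has long been seen in computations \cite{DSS,AFG}. In two dimensions the corresponding upper bounds go back to Scholz \cite{Scholz}, and were developed by Arnold, Falk and Gopalakrishnan \cite{AFG} on convex polygons. The closest work to ours is that of Hiptmair, Yu and Yu \cite{HYY}, on the vector Laplacian and the Stokes problem in three dimensions. On quasi-uniform meshes they obtain the order $r-\frac12$ in the energy norm, and the order $r$ for the velocity \emph{when the domain is convex}. Discrete Sobolev inequalities for the boundary conditions of a complex, with an exponent depending on the domain, are proved in \cite{HHX,DDHP}. The latter paper applies them to a different Navier--Stokes scheme, with the velocity in the discrete curl space.

Our results hold on any Lipschitz polyhedron, and allow graded meshes.
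\begin{enumerate}
\item The linearized problem is stable for arbitrary bounded $l_3,l_5$, provided only that its continuous solution is unique and $h$ is small. This holds for the no-slip condition (Theorem~\ref{th:lin}) and for both conditions analyzed in \cite{Hanot} (Proposition~\ref{pr:complex}). For the no-slip Stokes problem the velocity converges with order $r$ without convexity, and with order $1$ for every $L^2$ force (Theorem~\ref{th:stokes}).
\item For smooth solutions of \eqref{NS}, every $r\ge1$ and every $\theta$, we prove in Theorem~\ref{th:main} that
\[
\max_n\|u(t_n)-u_h^n\|\lesssim h^r+k,\qquad \max_n\|\omega(t_n)-\omega_h^n\|\lesssim h^{r-1/2}+k,
\]
and that the pressure converges in $\ell^2(L^2)$ like the vorticity. For $L^2$ data and $\theta=0$, a subsequence converges to a Leray--Hopf solution (Theorem~\ref{th:leray}).
\item On quasi-uniform meshes the exponent $r-\frac12$ cannot be improved, for any $r$, for either the vorticity or the Stokes pressure (Theorem~\ref{th:sharp}). We know of no earlier proof of such a lower bound. For $r\ge2$, an explicit grading with $O(h^{-3})$ elements restores the order $r$ for all three unknowns of the nonlinear scheme (Theorem~\ref{th:main}).
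\end{enumerate}
Our constants depend on $\nu$ and $T$, and we make no claim of robustness in the Reynolds number. For $r=1$ we do not recover the full order for the vorticity and the pressure.

The use of a discrete Caccioppoli inequality is taken from \cite{HYY}; we need a weighted version with a right-hand side. Convexity is replaced by an estimate near the boundary, obtained with the domain variation technique of Savar\'e \cite{Savare}. The nonlinear analysis rests on a discrete Gaffney inequality (Theorem~\ref{th:gaffney}), which gives the full Sobolev exponent $6$ on every Lipschitz polyhedron.

Section~\ref{sec:setting} fixes the notation. Sections~\ref{sec:stokes}, \ref{sec:lin} and \ref{sec:nonlin} treat the Stokes, linearized and nonlinear problems. The lower bounds are proved in Section~\ref{sec:sharp}, and the Gaffney inequality in the appendix.

\section{Setting}\label{sec:setting}
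We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the $L^2$ product and norm, $\|\cdot\|_D$ for the $L^2(D)$ norm, and $P_A$ for the $L^2$-orthogonal projection on $A$. Unless stated otherwise, the constants in $\lesssim$ and $\simeq$ depend only on $\Omega$, $r$, the shape regularity, and the constant $c_0$ below.

\subsection{Domain and meshes}
The polyhedron $\Omega$ is connected, of arbitrary topology. Let $d$ be the distance to $\partial\Omega$ and $\Omega_t=\{x\in\Omega: d(x)<t\}$. We use two standard facts on Lipschitz domains \cite{HMT,EG16}. There are a smooth compactly supported vector field $X$ and $c,t_0>0$ such that the maps $\Phi_t=\mathrm{id}+tX$ satisfy:
\begin{itemize}
\item $\Phi_t(\Omega)\subset\Omega\setminus\Omega_{ct}$ for $0\le t\le t_0$;
\item $(x,t)\mapsto\Phi_t(x)$ is bi-Lipschitz from $\partial\Omega\times(-t_0,t_0)$ onto a neighborhood $\mathcal U$ of $\partial\Omega$, and $t>0$ corresponds to $\mathcal U\cap\Omega$.
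\end{itemize}
By the layer cake formula, for every nonincreasing $\varphi\ge0$,
\begin{equation}\label{strip}
\|F\|_{\Omega_t}^2\le\Lambda t\ \ \text{for all }t>0\quad\Longrightarrow\quad\int_\Omega\varphi(d)|F|^2\le\Lambda\int_0^{\operatorname{diam}\Omega}\varphi .
\end{equation}
By the trace inequality, every $F\in H^1(\Omega)$ satisfies the hypothesis with $\Lambda\lesssim\|F\|^2_{H^1}$.

The meshes are conforming, tetrahedral and shape regular. We assume that there is a function $\hh$ on $\overline\Omega$, with Lipschitz constant $\epsilon$, such that
\begin{equation}\label{mesh}
c_0\hh\le h_K\le\hh\ \text{ on each element }K,\qquad \epsilon+h\le\epsilon_0,\qquad\text{where } h:=\max\hh .
\end{equation}
Here $h_K$ is the diameter of $K$, and $\epsilon_0$ is a small constant fixed in the appendix. This is the mild grading condition used in \cite{DS}. Fine quasi-uniform meshes satisfy it with $\epsilon=0$.

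We call a mesh \emph{boundary graded} if, for a small parameter $H$,
\begin{equation}\label{graded}
\hh=H\,(d+H^{7/6})^{2/7}.
\end{equation}
Then $h\simeq H$ and $\epsilon\le H^{1/6}$. The number of elements is comparable to $\int_\Omega\hh^{-3}\simeq h^{-3}$, as for a quasi-uniform mesh. Such meshes are obtained by bisecting elements until $h_K\le\min_K\hh$. Indeed, the conforming refinement of $K$ only creates elements $K'$ with $h_K+\operatorname{dist}(K,K')\lesssim h_{K'}$ \cite{Stevenson}, so that $\hh\lesssim h_{K'}$ on $K'$.

\subsection{Function spaces}
We take the trimmed spaces $P_r^-\Lambda^j$, $r\ge1$:
\begin{itemize}
\item $V_h^1\subset H(\curl)$ is the N\'ed\'elec space, \emph{without} boundary condition;
\item $V_h^2\subset H_0(\dv)$ is the Raviart--Thomas space, with zero normal trace;
\item $V_h^3$ consists of the piecewise polynomials of degree at most $r-1$ with zero mean, and $P_h:=P_{V_h^3}$.
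\end{itemize}
Let $Z$ and $Z_h$ be the divergence-free subspaces of $H^1_0(\Omega)^3$ and $V_h^2$. The fields of $Z_h$ are piecewise of degree at most $r-1$, so $r$ is the best possible order for the velocity. Define $\curl_h:V_h^2\to V_h^1$ by
\[
\ip{\curl_hv}{\tau}=\ip{v}{\curl\tau}\quad\forall\tau\in V_h^1,\qquad\text{and set}\quad |v|_h:=\|\curl_hv\|.
\]

Let $I^1,I^2$ be the canonical interpolants, so that $\curl I^1=I^2\curl$ and $I^2Z\subset Z_h$. Let $\cI:L^2\to V_h^1$ be the quasi-interpolant of \cite{EG17}. If $\tilde K$ is the patch around $K$ and $1\le s\le r$, then $\|\cI\varphi\|_K\lesssim\|\varphi\|_{\tilde K}$ and
\begin{equation}\label{interp}
\|\varphi-\cI\varphi\|_K+h_K\|\nabla(\varphi-\cI\varphi)\|_K\lesssim h_K^s\|\nabla^s\varphi\|_{\tilde K},\qquad \|\varphi-I^2\varphi\|_K\lesssim h_K^s\|\nabla^s\varphi\|_K .
\end{equation}
The operator $I^1$ is bounded on $L^\infty(K)$ for continuous fields. It is also defined on fields $\varphi\in H^1$ whose curl is piecewise $H^1$ \cite[Lemma~4.7]{ABDG}, and scaling gives
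\begin{equation}\label{ned}
\|\varphi-I^1\varphi\|_K\lesssim h_K\|\nabla\varphi\|_K+h_K^2\|\nabla\curl\varphi\|_K .
\end{equation}

\subsection{Discrete Sobolev norm}
For $v\in V_h^2$ we set
\[
\tn v:=\inf_{z\in H^1_0(\Omega)^3}\big(\|\nabla z\|+\|\hh^{-1}(v-z)\|\big).
\]

\begin{lemma}\label{le:basic}
Let $v\in V_h^2$, and let $\nabla_h$ be the elementwise gradient.
\begin{itemize}
\item[(a)] $|\ip v{\curl\eta}|\lesssim\tn v\,(\|\eta\|+\|\hh\curl\eta\|)$ for all $\eta\in H(\curl)$.
\item[(b)] $|v|_h+\|\nabla_hv\|+\|v\|_{L^6}\lesssim\tn v$.
\item[(c)] If $v\in Z_h$, there is $\hat v\in Z$ with $\|\nabla\hat v\|+\|\hh^{-1}(v-\hat v)\|\lesssim\tn v$.
\item[(d)] For $q\in V_h^3$ there is $z\in H_0^1(\Omega)^3$ with $\dv z=\dv I^2z=q$ and $\|\nabla z\|+\|\hh^{-1}(z-I^2z)\|\lesssim\|q\|$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z$ nearly attain the infimum. For (a), write $\ip v{\curl\eta}=\ip{v-z}{\curl\eta}+\ip{\curl z}\eta$. The bound on $|v|_h$ follows by the inverse inequality. If $\bar z$ is the elementwise mean of $z$, inverse inequalities give
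\[
\|\nabla_hv\|+\|v-\bar z\|_{L^6}\lesssim\|\hh^{-1}(v-\bar z)\|\lesssim\tn v .
\]
Since $\|\bar z\|_{L^6}\le\|z\|_{L^6}\lesssim\|\nabla z\|$, this proves (b).

For (c) we use a standard correction, as in \cite{VZ}. Add to $z$ a normal bubble on each interior face, so that the flux through the face equals that of $v$. By the trace inequality and (b), the sum $b$ of these bubbles satisfies $\|\nabla b\|+\|\hh^{-1}b\|\lesssim\tn v$. The divergence of $z+b$ has zero mean on each $K$, and we remove it with a bounded right inverse of the divergence on $H_0^1(K)^3$. Finally, (d) follows from a right inverse of the divergence on $\Omega$ and \eqref{interp}.
\end{proof}

The converse of the first two bounds in (b) is proved in the appendix.

\begin{theorem}[Discrete Gaffney inequality]\label{th:gaffney}
For all $v\in V_h^2$ we have $\tn v\lesssim|v|_h+\|\dv v\|$. In particular,
\begin{equation}\label{sob}
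\|y\|_{L^6}\lesssim|y|_h,\qquad \|y\|_{L^3}\lesssim\|y\|^{1/2}|y|_h^{1/2}\qquad\forall y\in Z_h .
\end{equation}
\end{theorem}

\section{Linear steady problem}\label{sec:stokes}
For $g\in L^2$, let $u=\cS g\in Z$ and $p\in L^2_0$ solve the Stokes problem $\curl\omega+\nabla p=g$, with $\omega=\curl u$. In general $\omega\notin H(\curl)$. The discrete solution $u_h=\cS_hg\in Z_h$, $p_h\in V_h^3$ is defined by
\begin{equation}\label{dstokes}
\omega_h=\curl_hu_h,\qquad\ip{\curl\omega_h}v-\ip{p_h}{\dv v}=\ip gv\quad\forall v\in V_h^2 .
\end{equation}
It exists and is unique by Theorem~\ref{th:gaffney} and Lemma~\ref{le:basic}(d). Since $u\in H^1_0$,
\begin{equation}\label{orth}
\ip{\omega-\omega_h}\tau=\ip{u-u_h}{\curl\tau}\qquad\forall\tau\in V_h^1 .
\end{equation}

For $a\in[0,\infty]$ we define the weight $w_a=\min(d,a)+\hh$, and we write $w_*=w_{\sqrt h}$. Each weight is comparable to a constant on each element. We set
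\[
[\rho]_w:=\inf_{q\in H^1(\Omega)}\|w(\rho-\nabla q)\|,
\]
so that $|\ip\rho y|\le[\rho]_w\|w^{-1}y\|$ whenever $y\in H_0(\dv)$ is divergence free. The errors are measured by
\begin{align*}
E(u)&:=\inf_{\sigma\in V_h^1}\big(\|\omega-\sigma\|+[g-\curl\sigma]_{w_0}\big)+\inf_{v\in Z_h}\|w_\infty^{-1}(u-v)\|,\\
E_*(u)&:=\inf_{\sigma\in V_h^1}\big(\|\omega-\sigma\|+[g-\curl\sigma]_{w_*}\big)+\inf_{v\in Z_h}\|w_*^{-1}(u-v)\|.
\end{align*}
We have $E\le E_*$. Both quantities depend only on $u$, because $u$ determines $g$ up to a gradient. All the bounds below are therefore pressure robust.

\subsection{Approximation}
\begin{lemma}\label{le:savare}
For all $t>0$ we have $\|\nabla u\|^2_{\Omega_t}\lesssim t\|g\|^2$.
\end{lemma}
\begin{proof}
Since $\|\nabla u\|\lesssim\|g\|$, it is enough to consider small $t$. Extend $u$ by zero and define its Piola transform $u^t$ by $u^t\circ\Phi_t=(\det D\Phi_t)^{-1}D\Phi_t\,u$. Then $u^t\in Z$ and $u^t=0$ on $\Omega_{ct}$. A change of variables and the Poincar\'e inequality give $\|\nabla u^t\|^2\le(1+Ct)\|\nabla u\|^2$ and $\|u^t-u\|\lesssim t\|\nabla u\|$. As $\ip{\nabla u}{\nabla z}=\ip gz$ for $z\in Z$,
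\[
\|\nabla u\|^2_{\Omega_{ct}}\le\|\nabla(u^t-u)\|^2=\|\nabla u^t\|^2-\|\nabla u\|^2-2\ip g{u^t-u}\lesssim t\|g\|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{le:approx}
\begin{itemize}
\item[(a)] For every $g\in L^2$, $E_*(u)\lesssim h^{1/2}\|g\|$.
\item[(b)] If $u\in H^{r+1}$, then $E_*(u)\lesssim h^{r-1/2}\|u\|_{H^{r+1}}$.
\item[(c)] If moreover $r\ge2$ and the mesh is boundary graded, then $E(u)\lesssim h^r\|u\|_{H^{r+1}}$.
\end{itemize}
\end{lemma}
\begin{proof}
We always take $v=I^2u$. Since $\hh/w_*\le h/(d+h)+h^{1/2}$, estimates \eqref{interp} and \eqref{strip} give
\[
\|w_*^{-1}(u-I^2u)\|^2\lesssim\Lambda h^{2s-1}
\]
whenever $1\le s\le r$ and $\nabla^su$ satisfies the hypothesis of \eqref{strip}. This bounds the second infimum in (a), by Lemma~\ref{le:savare}, and in (b).

In (b) and (c) we take $\sigma=\cI\omega$. Then $[g-\curl\sigma]_w\le\|w\curl(\omega-\sigma)\|$. With \eqref{interp} and $w_*\lesssim h^{1/2}$, this proves (b) and bounds the first infimum in (c). For \eqref{graded} we have $\hh\ge H^{4/3}$, and therefore
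\[
\hh^4w_\infty^{-2}\lesssim H^4d^{-6/7}+H^{16/3}(d+H^{4/3})^{-2}.
\]
The right-hand side decreases in $d$ and has integral $O(H^4)$. By \eqref{strip}, $\|\hh^rw_\infty^{-1}\nabla^ru\|\lesssim h^r\|u\|_{H^{r+1}}$, which proves (c).

It remains to construct $\sigma$ in (a). Let $\|g\|=1$. Let $(u_N,p_N)$ be the Stokes volume potentials in $\R^3$ of $g$ extended by zero, and set $\omega_N=\curl u_N$. Then $\curl\omega_N+\nabla p_N=g$ and $\|\omega_N\|_{H^1(\Omega)}+\|p_N\|_{H^1(\Omega)}\lesssim1$. The remainders $\xi=\omega-\omega_N$ and $\pi=p-p_N$ satisfy $\curl\xi=-\nabla\pi$ and $\dv\xi=0$, so $\xi$ is harmonic. By Lemma~\ref{le:savare}, $\|\xi\|^2_{\Omega_t}\lesssim t$. Interior estimates give $\|\nabla^j\xi\|^2_{\{t<d<2t\}}\lesssim t^{1-2j}$. Summing over dyadic $t$, we get for each fixed $c>0$
\begin{equation}\label{harm}
\|\nabla\xi\|_{\{d>ch\}}+\|d\,\nabla^2\xi\|_{\{d>ch\}}\lesssim h^{-1/2}.
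\end{equation}
Let $\chi$ be a smooth cutoff with $\chi=0$ on $\Omega_h$, $\chi=1$ outside $\Omega_{3h}$ and $|\nabla^j\chi|\lesssim h^{-j}$. Then $\psi=\chi\xi$ satisfies $\|\xi-\psi\|\lesssim h^{1/2}$ and $\|\nabla\psi\|+\|(d+h)\nabla^2\psi\|\lesssim h^{-1/2}$.

Take $\sigma=\cI\omega_N+I^1\psi$. By \eqref{interp} and \eqref{ned}, $\|\omega-\sigma\|\lesssim h^{1/2}$. Next, let $\Theta$ send $\Phi_t(x)$ to $\Phi_{(t+h)/2}(x)$ for $x\in\partial\Omega$ and $0<t<h$, and let it fix the other points of $\Omega$. It is uniformly bi-Lipschitz with values in a set $\{d>ch\}$, so $\|\nabla(\pi\circ\Theta)\|\lesssim h^{-1/2}$ by \eqref{harm}. We write
\[
g-\curl\sigma-\nabla(p_N+\pi\circ\Theta)=\curl(\omega_N-\cI\omega_N)+(I-I^2)\curl\psi-\big(\curl\psi+\nabla(\pi\circ\Theta)\big).
\]
The first term has norm $O(1)$, and $w_*\lesssim h^{1/2}$. The second, multiplied by $w_*\le d+h$, has norm at most $Ch\|(d+h)\nabla^2\psi\|\lesssim h^{1/2}$. The third has norm $O(h^{-1/2})$ and vanishes outside $\Omega_{Ch}$, on which $w_*\lesssim h$. Hence $[g-\curl\sigma]_{w_*}\lesssim h^{1/2}$.
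\end{proof}

\subsection{Error estimates}
\begin{lemma}[Caccioppoli inequality]\label{le:cacc}
Let $\tau\in V_h^1$ and $\rho\in L^2$ satisfy $\ip{\curl\tau}y=\ip\rho y$ for all $y\in Z_h$. Then, uniformly in $a\in[0,\infty]$,
\[
\|w_a\curl\tau\|\lesssim\|\tau\|+[\rho]_{w_a}.
\]
\end{lemma}
\begin{proof}
Let $m=\min(d,a)$ and $m_K=\max_Km$. The field $I^1(m^2\tau)$ has zero tangential trace, so $y=\curl I^1(m^2\tau)$ belongs to $Z_h$. On $K$ we have $|m^2-m_K^2|\le2m_Kh_K$. The inverse inequality then gives
\[
\|y-m_K^2\curl\tau\|_K=\|\curl I^1((m^2-m_K^2)\tau)\|_K\lesssim m_K\|\tau\|_K .
\]
Put $Q^2=\sum_Km_K^2\|\curl\tau\|_K^2$. Since $m_K\le w_a$ on $K$, we have $\|w_a^{-1}y\|\lesssim Q+\|\tau\|$. Testing with $y$ gives $Q^2\lesssim Q\|\tau\|+[\rho]_{w_a}(Q+\|\tau\|)$. We conclude with $w_a\le m_K+\hh$ and $\|\hh\curl\tau\|\lesssim\|\tau\|$.
\end{proof}

\begin{theorem}\label{th:stokes}
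For every $g\in L^2$,
\[
\|\omega-\omega_h\|+\|u-u_h\|+\|P_hp-p_h\|\lesssim E(u),\qquad\|u-u_h\|\lesssim h^{1/2}E_*(u).
\]
In particular $\|u-u_h\|\lesssim h\|g\|$, and $\|u-u_h\|\lesssim h^r\|u\|_{H^{r+1}}$ when $u\in H^{r+1}$.
\end{theorem}
\begin{proof}
\emph{Vorticity.} Let $\curl_hu^\circ$ be the projection of $\omega$ on $\curl_hZ_h$, and let $\tau=P_{V_h^1}\omega-\curl_hu^\circ$. Then $\tau\perp\curl_hZ_h$, that is, $\curl\tau\perp Z_h$. For every $v\in Z_h$, Lemma~\ref{le:cacc} gives
\[
\|\tau\|^2=\ip\omega\tau=\ip{u-v}{\curl\tau}\lesssim\|w_\infty^{-1}(u-v)\|\,\|\tau\|.
\]
Hence $\|\omega-\curl_hu^\circ\|\lesssim E(u)$. Now let $y=u_h-u^\circ$, and let $\hat y$ be given by Lemma~\ref{le:basic}(c). We have $\ip g{\hat y}=\ip\omega{\curl\hat y}$. For every $\sigma\in V_h^1$ it follows that
\[
|y|_h^2=\ip gy-\ip\omega{\curl_hy}=\ip{g-\curl\sigma}{y-\hat y}+\ip{\omega-\sigma}{\curl\hat y-\curl_hy}.
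\]
By Theorem~\ref{th:gaffney} this gives $|y|_h\lesssim E(u)$, so $\|\omega-\omega_h\|\lesssim E(u)$. Lemma~\ref{le:cacc}, applied to $\omega_h-\sigma$ with $\rho=g-\curl\sigma$, then yields
\begin{equation}\label{resid}
[g-\curl\omega_h]_{w_0}\lesssim E(u),\qquad[g-\curl\omega_h]_{w_*}\lesssim E_*(u).
\end{equation}

\emph{Pressure.} Take $z$ from Lemma~\ref{le:basic}(d) for $q=P_hp-p_h$. Then
\[
\|q\|^2=\ip{\omega-\omega_h}{\curl z}+\ip{g-\curl\omega_h}{I^2z-z}\lesssim E(u)\|q\|,
\]
because $I^2z-z\in H_0(\dv)$ is divergence free.

\emph{Velocity.} Let $e=u-u_h$, $z=\cS e$, $\xi=\curl z$ and $\xi_h=\curl_h\cS_he$. For $v,y\in Z_h$, the discrete dual equation and \eqref{orth} give
\[
\|e\|^2=\ip{e-\curl\xi_h}{u-v}+\ip{\xi_h}{\omega-\omega_h},\qquad\ip\xi{\omega-\omega_h}=\ip{g-\curl\omega_h}{z-y}.
\]
Therefore
\begin{equation}\label{dual}
\|e\|^2=\ip{e-\curl\xi_h}{u-v}+\ip{g-\curl\omega_h}{z-y}-\ip{\xi-\xi_h}{\omega-\omega_h}.
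\end{equation}
We apply the vorticity estimate and \eqref{resid} to both $u$ and $z$. This bounds the right-hand side by $CE_*(u)E_*(z)$, and $E_*(z)\lesssim h^{1/2}\|e\|$ by Lemma~\ref{le:approx}(a). Finally, $w_\infty\lesssim h^{-1/2}w_*$ gives $[e-\curl\xi_h]_{w_\infty}\lesssim\|e\|$, and $\|w_0^{-1}(z-I^2z)\|\lesssim\|e\|$. So \eqref{dual} is also bounded by $CE(u)\|e\|$.
\end{proof}

Against regular test functions, the vorticity error is as small as the velocity error.

\begin{lemma}\label{le:neg}
Let $l$ be a bounded operator on $L^2$ whose adjoint is bounded from $H_0^1$ to $H^1$. Then, with a constant depending on these two bounds,
\[
|\ip{l(\omega-\omega_h)}y|\lesssim h^{1/2}E_*(u)\,|y|_h\qquad\forall y\in Z_h .
\]
This applies to $l\sigma=\sigma\times b$ for any $b\in H^2(\Omega)^3$.
\end{lemma}
\begin{proof}
Let $\varphi=l^*\hat y$. By \eqref{orth},
\[
\ip{l(\omega-\omega_h)}y=\ip{\omega-\omega_h}{l^*(y-\hat y)+\varphi-\cI\varphi}+\ip{u-u_h}{\curl\cI\varphi},
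\]
which is bounded by $C(h\|\omega-\omega_h\|+\|u-u_h\|)|y|_h$. For the last statement, $l^*y=b\times y$ and $H^2\subset L^\infty\cap W^{1,3}$.
\end{proof}

\section{Linearized problem}\label{sec:lin}
Let $l_3,l_5$ be bounded operators on $L^2(\Omega)^3$. In this section the constants also depend on $\nu$, $l_3$ and $l_5$.

\subsection{The no-slip condition}
Given $f\in L^2$, we seek $(u,p)\in Z\times L^2_0$ with
\begin{equation}\label{lin}
\nu\curl\omega+l_3\omega+l_5u+\nabla p=f,\qquad\omega=\curl u .
\end{equation}
The discrete problem is to find $(u_h,p_h)\in Z_h\times V_h^3$ such that, with $\omega_h=\curl_hu_h$,
\begin{equation}\label{dlin}
\ip{\nu\curl\omega_h+l_3\omega_h+l_5u_h}v-\ip{p_h}{\dv v}=\ip fv\qquad\forall v\in V_h^2 .
\end{equation}

\begin{theorem}\label{th:lin}
Assume that \eqref{lin} with $f=0$ has only the zero solution. Then \eqref{lin} is well posed. There is $h_0>0$ such that for $h\le h_0$ problem \eqref{dlin} has a unique solution, and
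\[
\|\omega-\omega_h\|+\|u-u_h\|+\|P_hp-p_h\|\lesssim E(u).
\]
If $l_3^*$ is bounded from $H^1_0$ to $H^1$, then also $\|u-u_h\|\lesssim h^{1/2}E_*(u)$. The rates are given by Lemma~\ref{le:approx}, with $\|g\|\lesssim\|f\|$.
\end{theorem}
\begin{proof}
We may take $\nu=1$. Let $L=(l_3\curl+l_5)\cS$ and $L_h=(l_3\curl_h+l_5)\cS_h$, acting on $L^2$. Theorem~\ref{th:stokes} gives $\|L-L_h\|\lesssim h^{1/2}$, so $L$ is compact. If $g+Lg=0$, then $\cS g$ solves the homogeneous problem, hence $Lg=0$ and $g=0$. Thus $I+L$ is invertible, and $u=\cS g$ with $g=(I+L)^{-1}f$. For small $h$ the operators $(I+L_h)^{-1}$ are uniformly bounded.

Let $F$ be a linear form on $Z_h$, and let $\|F\|_*$ be its norm dual to $|\cdot|_h$. Consider the problem of finding $y\in Z_h$ with
\begin{equation}\label{stab}
\ip{\curl_hy}{\curl_hv}+\ip{l_3\curl_hy+l_5y}v=F(v)\qquad\forall v\in Z_h .
\end{equation}
If $y_0$ solves it for $l_3=l_5=0$, then $y=y_0-\cS_h(I+L_h)^{-1}(l_3\curl_hy_0+l_5y_0)$ is a solution. It satisfies $|y|_h\lesssim\|F\|_*$, and it is unique since $Z_h$ has finite dimension.

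Let $(\tilde\omega,\tilde u,\tilde p)$ solve \eqref{dstokes} for the above $g$. Then $y=u_h-\tilde u$ solves \eqref{stab} with $F(v)=\ip{l_3(\omega-\tilde\omega)+l_5(u-\tilde u)}v$. By Theorem~\ref{th:stokes}, $\|F\|_*\lesssim E(u)$. Under the assumption on $l_3^*$, Lemma~\ref{le:neg} gives $\|F\|_*\lesssim h^{1/2}E_*(u)$. For $v\in V_h^2$, the difference of the two sides of \eqref{stab} equals $\ip{p_h-\tilde p}{\dv v}$. Hence $\|p_h-\tilde p\|\lesssim E(u)$ by Lemma~\ref{le:basic}. The triangle inequality ends the proof.
\end{proof}

\subsection{Boundary conditions which give a complex}
In this subsection only, $V$ is $H(\curl)\times H(\dv)\times L^2$ or $H_0(\curl)\times H_0(\dv)\times L_0^2$. As in \cite{Hanot}, $V_h\subset V$ comes from a subcomplex with cochain projections $\pi_h$, uniformly bounded in $L^2$ and converging pointwise to the identity. For $\mathbf u=(\omega,u,p)$ and $\mathbf v=(\tau,v,q)$, let
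\[
B(\mathbf u,\mathbf v)=\ip\omega\tau-\ip u{\curl\tau}+\ip{\nu\curl\omega+l_3\omega+l_5u}v-\ip p{\dv v}+\ip{\dv u}q .
\]
A compactness argument in the style of Schatz \cite{Schatz} shows that the regularity assumption of \cite{Hanot} can be dropped.

\begin{proposition}\label{pr:complex}
Assume that $B(\mathbf u,\cdot)=0$ implies $\mathbf u=0$. Then $B$ satisfies a uniform inf-sup condition on $V_h$ for small $h$. The continuous problem is well posed, and $\|\mathbf u-\mathbf u_h\|_V\lesssim\inf_{\mathbf v\in V_h}\|\mathbf u-\mathbf v\|_V$.
\end{proposition}
\begin{proof}
The form $B_1$ obtained for $l_3=0$, $l_5=I$ is uniformly stable on $V_h$. To see this, test with $(\nu\omega,u,p)$, $(0,\curl\omega,0)$, $(0,0,\dv u)$, and $(0,v,0)$ where $\dv v=-p$.

We recall discrete compactness. Let $z_h$ be discrete forms, bounded in the graph norm and orthogonal to the discrete exact forms. Write $z_h=b+z$ with $b$ exact and $z$ orthogonal to the exact forms. Then $z$ stays in a compact subset of $L^2$. Since $\pi_hb=z_h-\pi_hz$ is orthogonal to $z_h$ and to $z$, we have $\|b\|\le\|z-\pi_hz\|\to0$. So a subsequence of $z_h$ converges in $L^2$.

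Suppose that $\|\mathbf u_h\|_V=1$ and $\|B(\mathbf u_h,\cdot)\|_{V_h'}\to0$ along a sequence $h\to0$. Every weak limit solves the homogeneous problem, so $\mathbf u_h\rightharpoonup0$. Write $u_h=\curl\tau_h+z_h$, with $\tau_h$ orthogonal to the discrete kernel of the curl and $z_h$ orthogonal to the discrete curls. By the discrete Poincar\'e inequality \cite{AFW} and discrete compactness, $\tau_h$ and $z_h$ converge in $L^2$ along a subsequence. Hence
\[
\|u_h\|^2=\ip{\omega_h}{\tau_h}+\ip{u_h}{z_h}+o(1)\to0,\qquad\|\omega_h\|^2=\ip{u_h}{\curl\omega_h}+o(1)\to0 .
\]
It follows that $\|B_1(\mathbf u_h,\cdot)\|_{V_h'}\to0$, a contradiction. Continuous solutions are obtained as weak limits of discrete ones, and the error estimate follows from Galerkin orthogonality.
\end{proof}

\section{Nonlinear problem}\label{sec:nonlin}
We return to \eqref{NS} and \eqref{scheme}. For $z\in Z\cap H^2$, let $R_hz=\cS_h(\curl\curl z)$ be its Stokes projection.

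\subsection{Error estimates}
\begin{theorem}\label{th:main}
Let $r\ge1$ and $\theta\in[0,1]$. Let $(u,p)$ solve \eqref{NS} with $f\in C([0,T];L^2)$ and
\[
u\in C^2([0,T];Z\cap H^{r+1})\cap C^3([0,T];L^2).
\]
Take $f^n=f(t_n)$, $u_h^0=R_hu(0)$ and $\omega_h^0=\curl_hu_h^0$. Set $s=r$ if $r\ge2$ and the meshes are boundary graded, and $s=r-\frac12$ otherwise. There are $h_0,k_0,C>0$ such that, for all $h\le h_0$ and $k\le k_0$, the scheme \eqref{scheme} has a unique solution for $t_n\le T$, and
\begin{align*}
\max_n\|u(t_n)-u_h^n\|&\le C(h^r+k),\\
\max_n\|\omega(t_n)-\omega_h^n\|+\Big(\sum_{n\ge1}k\|P_hp(t_n)-p_h^n\|^2\Big)^{1/2}&\le C(h^s+k).
\end{align*}
The constants depend only on $\Omega$, $r$, the mesh constants, $\nu$, $T$ and the above norms of $u$.
\end{theorem}
\begin{proof}
Hidden constants have the same dependence as $C$. Let $\tilde u=R_hu$ and $\tilde\omega=\curl_h\tilde u$. By Theorem~\ref{th:stokes}, Lemma~\ref{le:approx} and \eqref{sob}, for $j\le2$ and uniformly in time,
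\begin{equation}\label{proj}
\|\partial_t^j(u-\tilde u)\|\lesssim h^r,\qquad\|\partial_t^j(\omega-\tilde\omega)\|\lesssim h^s,\qquad|\partial_t^j\tilde u|_h+\|\partial_t^j\tilde u\|_{L^6}\lesssim1 .
\end{equation}
Define $\beta(x,y)=\theta\,(\curl x)\times y+(1-\theta)(\curl y)\times x$, where $\curl$ means $\curl_h$ on discrete fields. By \eqref{sob}, $\|\beta(x,y)\|_{L^{3/2}}\lesssim|x|_h|y|_h$ on $Z_h$. Let $A_h$ be the self-adjoint operator on $Z_h$ with $\ip{A_hy}y=|y|_h^2$. The error $e^n=u_h^n-\tilde u^n$, where $\tilde u^n=\tilde u(t_n)$, satisfies $e^0=0$ and
\begin{equation}\label{erreq}
\bar\partial e^n+\nu A_he^n=P_{Z_h}F^n,\qquad F^n=\cC(t_n)-D^n,\qquad D^n=\beta(e^n,u_h^{n-1})+\beta(\tilde u^n,e^{n-1}).
\end{equation}
Here, for $t\in[k,T]$ and with the notation $u_-=u(t-k)$,
\[
\cC(t)=\Big[\partial_tu-\frac{u-u_-}k+\beta(u,u-u_-)\Big]+\frac1k\int_{t-k}^t\partial_t(u-\tilde u)+\big[\beta(u,u_-)-\beta(\tilde u,\tilde u_-)\big].
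\]

\emph{Step 1: consistency.} We claim that
\begin{equation}\label{cons}
\|\cC\|_{C^1([k,T];L^{3/2})}\lesssim h^s+k,\qquad|\ip{\cC(t)}y|\lesssim(h^r+k)|y|_h\quad\forall y\in Z_h .
\end{equation}
In $C^1([k,T];L^{3/2})$, the first bracket is $O(k)$ by Taylor's formula, and the integral is $O(h^r)$ by \eqref{proj}. The last bracket is a convex combination of two terms of the form
\[
\omega_1\times u_2-\tilde\omega_1\times\tilde u_2=(\omega_1-\tilde\omega_1)\times\tilde u_2+\omega_1\times(u_2-\tilde u_2),
\]
where the indices stand for the times $t$ and $t-k$ in some order. Since $\tilde u$ and $\omega$ are bounded in $C^1(L^6)$, the first claim follows from \eqref{proj}. For the second, we write the same term as
\[
(\omega_1-\tilde\omega_1)\times u_2+\omega_1\times(u_2-\tilde u_2)-(\omega_1-\tilde\omega_1)\times(u_2-\tilde u_2).
\]
Tested with $y$, the first piece is $O(h^r)|y|_h$ by Lemma~\ref{le:neg}, and so is the second by H\"older's inequality. The third is at most $\|\omega_1-\tilde\omega_1\|\,\|u_2-\tilde u_2\|_{L^3}\|y\|_{L^6}$. By interpolation between $L^2$ and $L^6$, this is $O(h^{r-1/2}h^{r/2})|y|_h$, which suffices because $r\ge1$.

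\emph{Step 2: smoothing.} We use a discrete form of the mild solution method of Fujita and Kato \cite{FK}. Let $J=(I+\nu kA_h)^{-1}$. The spectral theorem gives $\|A_h^\alpha J^j\|\le(\nu t_j)^{-\alpha}$ for $j\geq1$ and $\alpha\in\{0,\frac12,1\}$. By \eqref{sob}, for $y\in Z_h$,
\[
\|J^jy\|_{L^3}\lesssim t_j^{-1/4}\|y\|,\qquad\|A_h^{1/2}J^jy\|_{L^3}\lesssim t_j^{-3/4}\|y\|.
\]
By duality, for $F\in L^{3/2}$,
\begin{equation}\label{smooth}
\|J^jP_{Z_h}F\|\lesssim t_j^{-1/4}\|F\|_{L^{3/2}},\qquad|J^jP_{Z_h}F|_h\lesssim t_j^{-3/4}\|F\|_{L^{3/2}}.
\end{equation}
Write $\Delta y^m=y^m-y^{m-1}$, and set $F^0=D^0=0$ and $e^{-1}=0$. Then \eqref{erreq} gives
\begin{equation}\label{duhamel}
\Delta e^n=k\sum_{m=1}^nJ^{n-m+1}P_{Z_h}\Delta F^m .
\end{equation}

\emph{Step 3: existence and vorticity.} Let $a_m=|\Delta e^m|_h$. Assume by induction that the scheme is solved up to step $n-1$ and that $\sum_{m<n}a_m\le1$. Then $|u_h^m|_h\lesssim1$ for $m<n$. A solution $x\in Z_h$ of the homogeneous system of step $n$ satisfies $x=-kJP_{Z_h}\beta(x,u_h^{n-1})$, so $|x|_h\lesssim k^{1/4}|x|_h$ by \eqref{smooth}. For small $k_0$ step $n$ is therefore uniquely solvable, the pressure being given by Lemma~\ref{le:basic}(d).

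We have $\Delta D^1=\beta(e^1,u_h^0)$ and, for $2\le m\le n$,
\[
\Delta D^m=\beta(\Delta e^m,u_h^{m-1})+\beta(e^{m-1},\Delta u_h^{m-1})+\beta(\tilde u^m,\Delta e^{m-1})+\beta(\Delta\tilde u^m,e^{m-2}).
\]
Since $|\Delta\tilde u^m|_h\lesssim k$ and $|e^{m-1}|_h\le\sum_{j<m}a_j\le1$, it follows that
\begin{equation}\label{DD}
\|\Delta D^m\|_{L^{3/2}}\lesssim a_m+a_{m-1}+k\sum_{j<m}a_j .
\end{equation}
By \eqref{cons}, the terms $\cC(t_m)$ contribute $O(h^s+k)$ to $\sum_m\|\Delta F^m\|_{L^{3/2}}$. For $\mu>0$ let $\Sigma=\sum_{m\le n}\exp(-\mu t_m)a_m$. We combine \eqref{duhamel}, \eqref{smooth} and \eqref{DD}, and exchange the sums. With a constant $C_1$ independent of $\mu$ and $n$, this gives
\[
\Sigma\le C_1\kappa\,(h^s+k+\Sigma),\qquad\kappa=\sum_{j\ge1}k\,t_j^{-3/4}\exp(-\mu t_{j-1})\lesssim k^{1/4}+\mu^{-1/4}.
\]
Fix $\mu$ and $k_0$ so that $C_1\kappa\le\frac12$. Then $\sum_{m\le n}a_m\le\exp(\mu T)(h^s+k)$, which is at most $1$ for small $h_0$ and $k_0$. This closes the induction and shows that
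\begin{equation}\label{BV}
\max_n|e^n|_h+\sum_m\|\Delta F^m\|_{L^{3/2}}\lesssim h^s+k .
\end{equation}
The vorticity estimate follows from \eqref{proj}.

\emph{Step 4: velocity.} We now know that $\|D^n\|_{L^{3/2}}\lesssim|e^n|_h+|e^{n-1}|_h$. Testing \eqref{erreq} with $e^n$ and using \eqref{cons}, \eqref{sob} and Young's inequality, we get
\begin{align*}
\tfrac12\bar\partial\|e^n\|^2+\nu|e^n|_h^2&\le C(h^r+k)|e^n|_h+C(|e^n|_h+|e^{n-1}|_h)\,|e^n|_h^{1/2}\|e^n\|^{1/2}\\
&\le\tfrac\nu2|e^n|_h^2+\tfrac\nu4|e^{n-1}|_h^2+C\|e^n\|^2+C(h^r+k)^2 .
\end{align*}
For small $k_0$, the discrete Gronwall lemma gives $\|e^n\|\lesssim h^r+k$. We conclude with \eqref{proj}.

\emph{Step 5: pressure.} By \eqref{duhamel} and \eqref{smooth}, $\|\bar\partial e^n\|\lesssim\sum_{m\le n}t_{n-m+1}^{-1/4}\|\Delta F^m\|_{L^{3/2}}$. Since $\sum_{t_j\le T}k\,t_j^{-1/2}\lesssim1$, Minkowski's inequality and \eqref{BV} give
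\[
\Big(\sum_nk\|\bar\partial e^n\|^2\Big)^{1/2}\lesssim h^s+k .
\]
For $v\in V_h^2$ we have
\[
\ip{p_h^n-P_hp(t_n)}{\dv v}=\ip{\bar\partial e^n-F^n}v+\nu\ip{\curl(\omega_h^n-\omega(t_n))}v .
\]
Here $\|F^n\|_{L^{3/2}}\lesssim h^s+k$ by \eqref{BV}. Inserting $\cI\omega(t_n)$ and using the inverse inequality, we also get $\|\hh\curl(\omega_h^n-\omega(t_n))\|\lesssim h^s+k$. By Lemma~\ref{le:basic}(a) and (b), the right-hand side is at most $C(\|\bar\partial e^n\|+h^s+k)\tn v$. Lemma~\ref{le:basic}(d) ends the proof.
\end{proof}

\subsection{Convergence without regularity}
\begin{theorem}\label{th:leray}
Let $\theta=0$, $f\in L^2(0,T;L^2)$, and let $u_0\in H_0(\dv)$ be divergence free. Let $f^n$ be the mean of $f$ on $(t_{n-1},t_n)$, and take $u_h^0=P_{Z_h}u_0$ and $\omega_h^0=0$. Then \eqref{scheme} is uniquely solvable for every $k$. Let $u_h,\omega_h$ be equal to $u_h^n,\omega_h^n$ on $(t_{n-1},t_n]$. Every sequence $(h,k)\to0$, with $T/k$ an integer, has a subsequence along which
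\[
u_h\to u\ \text{ in }L^2(0,T;L^4),\qquad\omega_h\rightharpoonup\curl u\ \text{ in }L^2(0,T;L^2),
\]
where $u$ is a Leray--Hopf solution of \eqref{NS} with initial value $u_0$.
\end{theorem}
\begin{proof}
The convective term vanishes when tested with $u_h^n$. This gives unique solvability and
\begin{equation}\label{energy}
\|u_h^n\|^2+2\nu\sum_{m=1}^nk\|\omega_h^m\|^2\le\|u_0\|^2+2\sum_{m=1}^nk\ip{f^m}{u_h^m}.
\end{equation}
So $u_h$ is bounded in $L^\infty(L^2)\cap L^2(L^6)$, and $\omega_h$ in $L^2(L^2)$. The field $\hat u_h$ of Lemma~\ref{le:basic}(c) is bounded in $L^2(Z)$, and $\|u_h-\hat u_h\|_{L^2(L^2)}\lesssim h$. This controls the space translates of $u_h$.

For $y\in Z_h$, the scheme and \eqref{sob} give $|\ip{\bar\partial u_h^m}y|\le G_m|y|_h$, where
\[
G_m=C(\|\omega_h^m\|+\|\omega_h^{m-1}\|\|\omega_h^m\|+\|f^m\|),\qquad\sum_mkG_m\le C .
\]
Take $y=u_h^{n+j}-u_h^n$ and sum over $n<m\le n+j$, then over $n\ge1$. Each $m$ occurs for at most $j$ values of $n$, so the Cauchy--Schwarz inequality gives
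\[
\sum_{n\ge1}k\|u_h^{n+j}-u_h^n\|^2\le\sum_mkG_m\sum_{n<m\le n+j}k(\|\omega_h^{n+j}\|+\|\omega_h^n\|)\le Ct_j^{1/2}.
\]
By the Kolmogorov--Riesz theorem, a subsequence converges in $L^2(L^2)$, hence in $L^2(L^4)$, to some $u\in L^\infty(L^2)\cap L^2(Z)$. Testing the first equation of \eqref{scheme} with $I^1\varphi$, for smooth $\varphi$, identifies the weak limit of $\omega_h$ as $\curl u$. The shifted vorticity $\omega_h(\cdot-k)$ has the same weak limit.

Let $\phi\in C_c^\infty(\Omega)^3$ be divergence free and let $\psi\in C_c^1([0,T))$. By Theorem~\ref{th:stokes} and \eqref{sob}, $R_h\phi\to\phi$ in $L^4$ and $\curl_hR_h\phi\to\curl\phi$ in $L^2$. Also $u_h^0\to u_0$ in $L^2$, since such $\phi$ are dense among the admissible initial values. We test \eqref{scheme} with $k\psi(t_n)R_h\phi$, sum by parts in $n$, and pass to the limit. The convective term converges, being the product of a weakly convergent factor and two strongly convergent ones. This yields the weak form of \eqref{NS}. The energy inequality for almost every time follows from \eqref{energy} by lower semicontinuity.
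\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}
\begin{theorem}\label{th:sharp}
Let $\Omega=(0,1)^3$ and $r\ge1$. There are $u\in Z\cap C^\infty(\overline\Omega)^3$ and a shape regular, quasi-uniform sequence of meshes such that, for small $h$ and with $\omega=\curl u$,
\begin{equation}\label{lower}
\inf_{y\in Z_h}\|\omega-\curl_hy\|\gtrsim h^{r-1/2}.
\end{equation}
Moreover, for $g=\curl\omega$, so that $p=0$, the solution of \eqref{dstokes} satisfies
\[
\|\curl(\omega-\omega_h)\|\gtrsim h^{r-3/2},\qquad\|p_h\|\gtrsim h^{r-1/2}.
\]
\end{theorem}
The bound \eqref{lower} applies to \eqref{scheme} for every $\theta$, $k$ and $n\ge1$, because $u$ is a steady solution of \eqref{NS} for a suitable force. For $r=1$ the vorticity error is unbounded in $H(\curl)$. In particular, the energy norm estimate of \cite{Hanot} does not extend to the no-slip condition.

\begin{proof}
We construct edge fields, supported near the boundary, which are orthogonal to every discrete vorticity but not to $\omega$.

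\emph{Step 1: local meshes.} Let $K$ be a tetrahedron, and let $S$ be either $\partial K$ or the union of three faces. Let $O$ be the barycenter of $K$ in the first case, and of the remaining face $F$ in the second. Mesh $K_j=O+(1-1/j)(K-O)$ with a uniformly shape regular mesh whose size tends to $0$ as $j\to\infty$. The rest of $K$ consists of one frustum for each face in $S$. Triangulate the lateral sides of the frusta, and then the frusta, by coning from their centers. This gives a triangulation $\mathcal T_j$ of $K$ which leaves the faces in $S$ undivided.

Let $D^0$ be the space of divergence-free fields in $H_0(\dv,K)$. Let $V_j^0$ be the Raviart--Thomas fields on $\mathcal T_j$ with zero normal trace on $\partial K$, and let $D_j^0=V_j^0\cap D^0$. Interpolating smooth fields with compact support shows that $P_{V_j^0}\to I$ and $P_{D_j^0}\to P_{D^0}$ strongly.

Let $Y$ be the space of divergence-free polynomial fields of degree at most $r-1$. A divergence-free Raviart--Thomas field on $\mathcal T_j$ whose normal trace is a polynomial on each face of $K$ belongs to $Y+D^0_j$. To see this, subtract its canonical interpolant on the single element $K$.

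Call a triangulation of $K$ \emph{rich} if it leaves $\partial K$ undivided, and if no nonzero divergence-free Raviart--Thomas field is orthogonal to all those with zero normal trace. For $S=\partial K$ and large $j$, $\mathcal T_j$ is rich. Indeed, such a field has the form $y-P_{D_j^0}y$, with $y\in Y$ and $(P_{V_j^0}-P_{D_j^0})y=0$. The last operator vanishes on $Y\cap D^0\subset D_j^0$ and tends to $I-P_{D^0}$. As $Y$ has finite dimension, its kernel in $Y$ is $Y\cap D^0$ for large $j$. The field is then zero.

\emph{Step 2: a local test field.} Let $K=\{0\le x_3\le x_2\le x_1\le1\}$ and $F=K\cap\{x_3=0\}$, and let $S$ be the union of the other three faces. Refine $\mathcal T_j$ by replacing each of its elements with a rich triangulation. From now on the discrete spaces refer to this refined mesh. They only grow, so the limits above persist.

Let $D$ be the orthogonal complement of $\{\nabla\phi:\phi\in H^1(K),\ \phi|_F=0\}$. Let $D_j\subset D$ be the divergence-free Raviart--Thomas fields with zero normal trace on $S$. Smooth divergence-free fields which vanish near $S$ are dense in $D$: reflect across $F$, extend by zero, shrink toward $O$ and mollify. Hence
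\[
\Pi_j:=P_{D_j}-P_{D_j^0}\to\Pi:=P_D-P_{D^0}\quad\text{strongly}.
\]

Let $U=(x_3^r,0,0)$, and let $Y_F$ be the fields of $Y$ with zero normal trace on $F$. Suppose that $y\in Y_F+\R U$ and $\Pi y=0$. Then $y=P_{D^0}y+\nabla\phi$ with $\phi|_F=0$. The function $\phi$ is harmonic and its normal derivative vanishes on $F$, so $\phi=0$ by unique continuation. Thus $y\in D^0$. On the face $x_1=1$ the normal trace of $U$ has degree $r$, so $y\in Y_F\cap D^0$.

It follows that, for large $j$, the kernel of $\Pi_j$ in $Y_F+\R U$ is also $Y_F\cap D^0$. Fix such a $j$. Then $\Pi_jU\notin\Pi_jY_F$, so there is $\gamma\in D_j$ with
\begin{equation}\label{gamma}
\gamma\perp Y_F+D_j^0,\qquad\ip\gamma U\ne0 .
\end{equation}
By exactness of the discrete complex on $K$, $\gamma=\curl\tau_0$ for a N\'ed\'elec field $\tau_0$. The tangential trace of $\tau_0$ on the topological disk $S$ is curl free, so it is the trace of a discrete gradient. After subtracting this gradient, we may assume that the trace vanishes on $S$.

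\emph{Step 3: the vorticity.} Cut $\Omega$ into $N^3$ cubes, and each cube into its six Kuhn tetrahedra. In each cube of the bottom layer, replace the copy of $K$ by a scaled copy of the mesh of Step~2. Replace every other Kuhn tetrahedron by a scaled copy of a fixed rich triangulation. The resulting mesh is conforming and has finitely many element shapes, with $h\simeq1/N$.

Let $u=\curl(0,-\chi\,x_3^{r+1}/(r+1),0)$. Here $\chi$ is a smooth cutoff, equal to $1$ near the center of the bottom face and to $0$ near the other faces. Then $u\in Z$, and $u=U$ on $M\simeq N^2$ bottom cubes, with lower corners $x^i$. Let $\tau_h\in V_h^1$ be the sum of the fields $\tau_0(N(x-x^i))$, extended by zero. On each copy of $K$, a field $y\in Z_h$ belongs to the scaled space $Y_F+D_j^0$. By \eqref{gamma},
\[
\ip{\omega-\curl_hy}{\tau_h}=\ip{u-y}{\curl\tau_h}=MN^{-r-2}\ip U\gamma,\qquad\|\tau_h\|=M^{1/2}N^{-3/2}\|\tau_0\|.
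\]
This proves \eqref{lower}.

\emph{Step 4: its curl, and the pressure.} Let $\sigma=I^1\omega$, so that $\|\omega-\sigma\|_{H(\curl)}\lesssim h^r$, and let $\tau=\sigma-\omega_h$. By \eqref{lower} and Theorem~\ref{th:stokes}, $\|\tau\|\simeq h^{r-1/2}$. By \eqref{dstokes},
\begin{equation}\label{tau}
\ip{\curl\tau}v=\ip{\curl(\sigma-\omega)}v-\ip{p_h}{\dv v}\qquad\forall v\in V_h^2 .
\end{equation}
Lemma~\ref{le:cacc} then gives $\|w_\infty\curl\tau\|\lesssim h^{r-1/2}$. By \eqref{orth} and \eqref{tau},
\[
\|\tau\|^2=\ip{u-I^2u}{\curl\tau}+\ip{\sigma-\omega}\tau+\ip{I^2u-u_h}{\curl(\sigma-\omega)} .
\]
The last two terms are $O(h^{2r-1/2})$. We use $|u-I^2u|\lesssim h^r$ and split the first term at $d=Rh$. For small $h$ this gives
\[
h^{2r-1}\lesssim h^r(Rh)^{1/2}\|\curl\tau\|+h^r(Rh)^{-1/2}h^{r-1/2}.
\]
Fixing $R$ large, we obtain $\|\curl\tau\|\gtrsim h^{r-3/2}$, and hence the bound on $\curl(\omega-\omega_h)$.

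Finally, the mesh is a union of scaled copies of finitely many rich triangulations. By equivalence of norms on each of them, $\|\curl\tau\|\lesssim\sup_{v\in V_h^2}\ip{\curl\tau}v/\|v\|$. With \eqref{tau} and the inverse inequality, $h^{r-3/2}\lesssim h^r+h^{-1}\|p_h\|$.
\end{proof}

\appendix
\section{Proof of the discrete Gaffney inequality}
We prove Theorem~\ref{th:gaffney}. The idea is to split the zero extension of $v$ into a field of $H^1(\R^3)$ and a remainder of the size of the mesh. Let
\[
N=\tn v,\qquad M=|v|_h+\|\dv v\|,\qquad\delta=M+(\epsilon+h)N .
\]
By Lemma~\ref{le:basic}(b), $\delta\lesssim N$. It is enough to prove $N\lesssim\delta$, since $(\epsilon+h)N$ is then absorbed for small $\epsilon_0$.

Let $\mathcal R:\Phi_t(x)\mapsto\Phi_{-t}(x)$ be the bi-Lipschitz reflection of $\mathcal U$. Let $\chi$ be a fixed smooth cutoff, supported in $\mathcal U$ and equal to $1$ near $\partial\Omega$. Extend $\hh$ to $\mathcal U$ so that $\hh\circ\mathcal R=\hh$, and then to $\R^3$ with the same range and with $|\nabla\hh|\lesssim\epsilon$. Extend $v$ by zero, so that $v\in H(\dv,\R^3)$. Let $\hh_K$ be a value of $\hh$ on $K$. On $K$ we have
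\begin{equation}\label{osc}
|\hh^{-1}-\hh_K^{-1}|+h_K|\nabla\hh^{-1}|\lesssim\epsilon h_K^{-1}.
\end{equation}

\emph{Step 1: a weighted test inequality.} Let $\tau\in V_h^1$ and $\zeta=(I-I^1)(\hh^{-1}\tau)$. On $K$ we have $\zeta=(I-I^1)((\hh^{-1}-\hh_K^{-1})\tau)$. By \eqref{osc} and inverse inequalities, $\|\zeta\|+\|\hh\curl\zeta\|\lesssim\epsilon\|\hh^{-1}\tau\|$. The definition of $\curl_h$ and Lemma~\ref{le:basic}(a) give
\begin{equation}\label{wtest}
|\ip v{\curl(\hh^{-1}\tau)}|\le|\ip{\curl_hv}{I^1(\hh^{-1}\tau)}|+|\ip v{\curl\zeta}|\lesssim\delta\,\|\hh^{-1}\tau\| .
\end{equation}

\emph{Step 2: the splitting.} On the homogeneous space $\dot H^1(\R^3)^3$ define
\[
\ell(\varphi)=\int_\Omega v\cdot\curl\big(\hh^{-1}(\varphi-\cI\varphi)\big).
\]
By Lemma~\ref{le:basic}(a) and \eqref{interp}, $|\ell(\varphi)|\lesssim N\|\nabla\varphi\|$. Let $A\in\dot H^1(\R^3)^3$ solve
\[
\ip{\curl A}{\curl\varphi}+\ip{\dv A}{\dv\varphi}=\ell(\varphi)\qquad\forall\varphi\in\dot H^1(\R^3)^3,
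\]
where the products are over $\R^3$. Then $\|\nabla A\|^2=\ell(A)$ and $\|\nabla A\|\lesssim N$. Set
\[
\Psi=v-\hh\curl A\in L^2(\R^3)^3 .
\]
We have $\dv\Psi=\dv v-\nabla\hh\cdot\curl A$, so $\|\dv\Psi\|\lesssim\delta$. If $\varphi\in H^1(\R^3)^3$ is divergence free, testing the equation of $A$ with $\hh\varphi$ gives
\[
\ip\Psi{\curl\varphi}=\ip v{\curl(\hh^{-1}\cI(\hh\varphi))}+\ip{\dv A}{\nabla\hh\cdot\varphi}+\ip{\curl A}{\nabla\hh\times\varphi}.
\]
By \eqref{wtest} and the local stability of $\cI$, this is at most $C\delta\|\varphi\|$. A general $\varphi$ may be replaced by its divergence-free part, so $\|\curl\Psi\|\lesssim\delta$. Hence $\Psi\in H^1(\R^3)^3$ and
\begin{equation}\label{Psi}
\|\nabla\Psi\|\lesssim\delta .
\end{equation}
We put $Q=\|\nabla A\|+\|\nabla\Psi\|$, and note that $Q\lesssim N$.

\emph{Step 3: the remainder.} Let $c_K$ be the mean of $\Psi$ on $K$. The field $b_K=\hh_K^{-1}(v-c_K)$ is a Raviart--Thomas polynomial on $K$, and $\|b_K\|_K\lesssim Q_K:=\|\nabla A\|_K+\|\nabla\Psi\|_K$ by the Poincar\'e inequality. Moreover, on $K$,
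\[
\curl A-b_K=(\hh^{-1}-\hh_K^{-1})(v-c_K)-\hh^{-1}(\Psi-c_K).
\]
So $\curl A$ is piecewise $H^1$. By \eqref{osc}, \eqref{interp} and the inverse inequality,
\[
\|(I-I^2)\curl A\|_K\lesssim h_K\|\nabla(\curl A-b_K)\|_K\lesssim\epsilon Q_K+\|\nabla\Psi\|_K,\qquad h_K\|\nabla\curl A\|_K\lesssim Q_K .
\]
Let $\eta=\hh^{-1}(A-I^1A)\in H(\curl,\Omega)$ and $\tau=I^1A-\cI A\in V_h^1$. By \eqref{ned}, \eqref{interp} and \eqref{Psi},
\[
\|\eta\|+\|\hh^{-1}\tau\|\lesssim Q,\qquad\|\hh\curl\eta\|=\|(I-I^2)\curl A-\nabla\hh\times\eta\|\lesssim\delta .
\]
Extend $\eta$ outside $\Omega$ by $\chi\,\mathcal R^*\eta$, where $\mathcal R^*$ is the pullback of $1$-forms. The extension $\tilde\eta$ belongs to $H(\curl,\R^3)$. Since $\hh\circ\mathcal R=\hh$, it satisfies $\|\tilde\eta\|\lesssim Q$ and $\|\hh\curl\tilde\eta\|\lesssim\delta+hQ\lesssim\delta$. As $v$ vanishes outside $\Omega$,
\[
\ip v{\curl\eta}=\ip{\curl A}{\hh\curl\tilde\eta}+\ip{\curl\Psi}{\tilde\eta}\lesssim\delta Q .
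\]
Together with \eqref{wtest}, this gives
\[
\|\nabla A\|^2=\ell(A)=\ip v{\curl\eta}+\ip v{\curl(\hh^{-1}\tau)}\lesssim\delta Q .
\]
With \eqref{Psi} we conclude that $Q\lesssim\delta$.

\emph{Step 4: the boundary condition.} The field $z=\Psi-\chi\,\Psi\circ\mathcal R$ belongs to $H_0^1(\Omega)^3$. We have $\hh^{-1}(v-\Psi)=\curl A$ on all of $\R^3$. In particular $\Psi=-\hh\curl A$ outside $\Omega$. Therefore
\[
N\le\|\nabla z\|+\|\hh^{-1}(v-z)\|\lesssim Q\lesssim\delta .
\]
This proves the first statement of Theorem~\ref{th:gaffney}. The bounds \eqref{sob} follow from Lemma~\ref{le:basic}(b) and H\"older's inequality. \qed

\end{document}
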